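\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RG}{\mathrm{RG}}
\newcommand{\edge}[1]{\;\overset{#1}{\text{------}}\;}

\title{Arbitrary $p$-gradients and rank gradients\\ from explicit presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pappas proved that every positive real number $\alpha$ is the $p$-gradient of a finitely generated group, using Zorn's lemma and the solution of the restricted Burnside problem. We give a short elementary proof. The group is written down from a base-$p$ expansion, and its gradient is found by counting vertices and edges in finite graphs. The same count shows that the group has rank gradient $\alpha$, which proves the conjecture stated in Pappas's paper.
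\end{abstract}

\section{Introduction}

Fix a prime $p$. For a finitely generated group $G$, let $d(G)$ be its minimal number of generators, and put $\Phi(G)=[G,G]G^p$ and $d_p(G)=\dim_{\mathbb F_p}G/\Phi(G)$. The \emph{$p$-gradient} and the \emph{rank gradient} of $G$ are
\[
\RG_p(G)=\inf_{\substack{H\trianglelefteq G\\ [G:H]\text{ a power of }p}}\frac{d_p(H)-1}{[G:H]},
\qquad
\RG(G)=\inf_{[G:H]<\infty}\frac{d(H)-1}{[G:H]}.
\]

\begin{theorem}
For every prime $p$ and every real $\alpha>0$ there is a finitely generated group $\Gamma$ with
\[\RG_p(\Gamma)=\RG(\Gamma)=\alpha.\]
\end{theorem}

\paragraph{Previous results.}
The statement about $\RG_p$ is the main theorem of Pappas \cite{Pap}, and his is the only proof I know of. He uses Zorn's lemma and a semicontinuity lemma to find a minimal residually-$p$ quotient of a free group with $\RG_p\ge\alpha$. Zelmanov's solution of the restricted Burnside problem shows that this quotient has unbounded exponent. If its gradient exceeded $\alpha$, minimality would then be contradicted by the power-relator inequality
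\[\RG_p\bigl(G/\langle\langle g^{p^k}\rangle\rangle\bigr)\ge \RG_p(G)-p^{-k}.\]
A version of this inequality was found independently by Barnea and Schlage-Puchta \cite{BS}, and Jaikin-Zapirain and Kionke \cite{JK} later gave another proof. Zelmanov's theorem could be replaced here by Nikolov's theorem that a profinite group of positive rank gradient satisfies no law \cite{Nik}, which is itself a substantial result.

For $\RG$, Pappas realised the positive rationals and stated the real case as a conjecture, noting that no irrational value was known. For a related invariant, the first $\ell^2$-Betti number, uncountably many values are known from work of Gaboriau and of Ioana and Tucker-Drob; see the introduction of \cite{FS}.

\paragraph{What is new.}
The proof below needs no Burnside-type theorem, no power-relator inequality, no Zorn's lemma and no pro-$p$ completions. Its only inputs are Schreier's formula, Burnside's basis theorem and the Bass--Serre tree. The group is explicit. The equality $\RG(\Gamma)=\alpha$ needs no additional argument and is, to my knowledge, new. Our groups are not torsion groups, and we do not reprove the separate theorem in \cite{Pap} on torsion examples.

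\paragraph{The idea and its sources.}
We take $\Gamma$ to be a limit of virtually free groups, in which each vertex of a graph of groups contributes one term of a series for $\alpha$. The device that keeps an infinite ray of finite groups finitely generated comes from Dunwoody's inaccessible group \cite{Dun}, and from Wilkes's version of it with finite $p$-groups and a lamplighter group \cite{Wil}. We choose the vertex groups so that they record digits. The stabilisation argument in Step~3 is standard and also appears in \cite{Pap,JK}.

\section{Three textbook facts}

\begin{enumerate}
\item[(F1)] \emph{If $K$ has finite index in a finitely generated group $G$, then $d(K)-1\le[G:K](d(G)-1)$. If $G$ is free, then $K$ is free and equality holds.}

This is Schreier's formula.

\item[(F2)] \emph{If $K$ is normal of $p$-power index in a finitely generated group $G$, then $d_p(K)-1\le[G:K](d_p(G)-1)$.}

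By Burnside's basis theorem, the finite $p$-group $G/\Phi(K)$ is generated by $d_p(G)$ elements. Apply (F1) to its subgroup $K/\Phi(K)$.

\item[(F3)] \emph{Let $G$ be the fundamental group of a finite connected graph of finite groups, with vertex groups $G_v$ and edge groups $G_e$. If a normal subgroup $K$ of finite index meets every $G_v$ trivially, then $K$ is free and}
\[\frac{d(K)-1}{[G:K]}=\sum_e\frac1{|G_e|}-\sum_v\frac1{|G_v|}.\]

Indeed, $K$ acts freely on the Bass--Serre tree, so it is the fundamental group of the quotient graph. That graph has $[G:K]/|G_v|$ vertices over $v$ and $[G:K]/|G_e|$ edges over $e$. See \cite[I.5 and II.2.6]{Ser}.
\end{enumerate}

\section{The group}

Choose a finite nonempty set $X$ of letters and, for each $x\in X$, a set $S_x$ of positive integers, such that
\begin{equation}\label{eq:alpha}
\alpha=\sum_{x\in X}\ \sum_{k\in S_x}\Bigl(\frac1{p^{k+1}}-\frac1{p^{k+2}}\Bigr).
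\end{equation}
To do so, expand $p^2\alpha/(p-1)=\sum_{k\ge1}c_kp^{-k}$ with integers $c_k\ge0$, where $c_k<p$ for $k\ge2$. Take $\max_k c_k$ letters, and give the $j$th letter the set $\{k:c_k\ge j\}$.

Write $[g,h]=ghg^{-1}h^{-1}$. For $x\in X$ and $k\ge1$, let $V_{x,k}$ be the group with generators $a_1,\dots,a_k,x_{k-1},x_k$ and the following relations: every generator has trivial $p$th power, every pair of generators other than $\{a_k,x_{k-1}\}$ commutes, and
\begin{equation}\label{eq:rec}
x_k=\begin{cases}[a_k,x_{k-1}]&\text{if }k\in S_x,\\ x_{k-1}&\text{if }k\notin S_x.\end{cases}
\end{equation}
Since $x_k$ is central, every element of $V_{x,k}$ can be written as
\begin{equation}\label{eq:nf}
x_k^{\,r}\,x_{k-1}^{\,s}\,a_1^{e_1}\cdots a_k^{e_k},
\qquad 0\le r,s,e_i<p,\quad\text{with $s=0$ if $k\notin S_x$}.
\end{equation}

\medskip\noindent\textbf{Definition.}
The group $\Gamma$ has generators $t$, $a_k$ $(k\ge1)$ and $x_k$ $(x\in X,\ k\ge0)$. Its relations are those of all the groups $V_{x,k}$, together with
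\begin{equation}\label{eq:shift}
ta_kt^{-1}=a_{k+1}\qquad(k\ge1).
\end{equation}

For $n\ge1$, define $\Gamma_n$ by keeping only $t$, the generators with subscript at most $n$, the relations of the $V_{x,k}$ with $k\le n$, and the relations \eqref{eq:shift} with $k<n$. By \eqref{eq:rec} and \eqref{eq:shift}, each of $\Gamma$ and $\Gamma_n$ is generated by the finitely many elements $t$, $a_1$ and $x_0$ $(x\in X)$. So the natural maps $\Gamma_1\to\Gamma_2\to\cdots$ are surjective, and their direct limit is $\Gamma$.

\section{Proof of the theorem}

\subsection*{Step 1. Finite quotients}

\emph{For each $n$ there is a homomorphism from $\Gamma$ to a finite $p$-group $P_n$ under which, for each $x\in X$ and $k\le n$, the words \eqref{eq:nf} have distinct images.}

\medskip
Let $m\ge n$ be a power of $p$, and let
\[R=\mathbb F_p[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2).\]
Read the subscripts of the $u_i$ modulo $m$, and let $\sigma$ be the automorphism $u_i\mapsto u_{i+1}$ of $R$. The permutations $f\mapsto b\,\sigma^j(f)+v$ of $R$, where $b,v\in R$ and $b$ has constant term $1$, form a group $P_n$. Its order is $m|R|^2/p$, a power of $p$. Put
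\[
v_{x,k}=\prod_{\substack{1\le i\le m\\ i\notin S_x}}u_i\ \cdot\prod_{\substack{1\le i\le k\\ i\in S_x}}u_i\qquad(k\ge0),
\]
and let the generators of $\Gamma$ act on $R$ by
\[
t(f)=\sigma(f),\qquad a_k(f)=(1+u_k)f,\qquad x_k(f)=f+v_{x,k}.
\]

We check the relations. Clearly \eqref{eq:shift} holds. The multiplications $a_k$ commute with each other, as do the translations $x_k$, and all of them have trivial $p$th power. The commutator $[a_i,x_k]$ is translation by $u_iv_{x,k}$. This gives \eqref{eq:rec}, because $v_{x,k}$ equals $u_kv_{x,k-1}$ if $k\in S_x$ and $v_{x,k-1}$ otherwise. It also gives $[a_i,x_k]=1$ for $i\le k$, because then $u_i$ divides $v_{x,k}$. So all the relations hold.

For $k\le n$, the word \eqref{eq:nf} acts as
\[f\longmapsto (1+u_1)^{e_1}\cdots(1+u_k)^{e_k}\,f+r\,v_{x,k}+s\,v_{x,k-1}.\]
The coefficient of $u_i$ in the multiplier is $e_i$. The monomials $v_{x,k}$ and $v_{x,k-1}$ are squarefree, hence nonzero, and they are distinct if $k\in S_x$. So the action determines all the exponents, as claimed.

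\subsection*{Step 2. Counting vertices and edges}

By Step 1, the expression \eqref{eq:nf} is unique. Hence
\[
|V_{x,k}|=\begin{cases}p^{k+2}&\text{if }k\in S_x,\\ p^{k+1}&\text{if }k\notin S_x.\end{cases}
\]
Let $A_k$ be the elementary abelian $p$-group with basis $a_1,\dots,a_k$, and let $E_{x,k}$ be the one with basis $a_1,\dots,a_k,x_k$. Uniqueness in \eqref{eq:nf} also shows that $E_{x,k}$ embeds in both $V_{x,k}$ and $V_{x,k+1}$, with generators keeping their names.

Form a tree of groups with a central vertex $A_n$ and, for each $x\in X$, a path ending at that vertex:
\[
V_{x,1}\edge{E_{x,1}}V_{x,2}\edge{E_{x,2}}\cdots\edge{E_{x,n-1}}V_{x,n}\edge{A_n}A_n .
\]
Amalgamating along the edges identifies all generators that have the same name. Add a loop at the centre, with edge group $A_{n-1}$ and stable letter $t$ conjugating $a_k$ to $a_{k+1}$ for $k<n$. The fundamental group of this graph of groups has the presentation that defines $\Gamma_n$.

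Let $K_n$ be the kernel of $\Gamma_n\to\Gamma\to P_n$. By Step 1 it meets every vertex group trivially. By (F3) it is free, and
\[
\alpha_n:=\frac{d(K_n)-1}{[\Gamma_n:K_n]}=\sum_e\frac1{|G_e|}-\sum_v\frac1{|G_v|}.
\]
Pair each $V_{x,k}$ with the edge on its right, and pair the centre with the loop. For $k<n$, the pair $(V_{x,k},E_{x,k})$ contributes $p^{-k-1}-p^{-k-2}$ if $k\in S_x$, and $0$ otherwise. Each of the remaining $|X|+1$ pairs contributes between $0$ and $p^{1-n}$. Comparing with \eqref{eq:alpha} gives
\[\lim_{n\to\infty}\alpha_n=\alpha.\]

\subsection*{Step 3. Passing to the limit}

\emph{Upper bound.} The image of $K_n$ in $\Gamma$ is the kernel of $\Gamma\to P_n$. It is normal, its index is the $p$-power $[\Gamma_n:K_n]$, and it is generated by $d(K_n)$ elements. So $\RG_p(\Gamma)$ and $\RG(\Gamma)$ are at most $\alpha_n$ for every $n$, and hence at most $\alpha$.

\medskip\noindent
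\emph{Lower bound.} Let $H$ be any subgroup of finite index in $\Gamma$, and let $H_n$ be its preimage in $\Gamma_n$. The subgroup $U=H_n\cap K_n$ has finite index in the free group $K_n$, so (F1) gives $d_p(U)-1=d(U)-1=\alpha_n[\Gamma_n:U]$. Also $U$ is normal of $p$-power index in $H_n$, so (F2) gives
\begin{equation}\label{eq:low}
d_p(H_n)-1\ \ge\ \frac{d_p(U)-1}{[H_n:U]}=\alpha_n[\Gamma_n:H_n]=\alpha_n[\Gamma:H].
\end{equation}

Let $M_n=\ker(\Gamma_1\to\Gamma_n)$ and $M=\bigcup_nM_n$, so that $H_n=H_1/M_n$ and $H=H_1/M$. Since $\Phi(H_1)$ has finite index in $H_1$, the ascending chain $\Phi(H_1)M_n$ is eventually equal to $\Phi(H_1)M$. Thus $d_p(H_n)=d_p(H)$ for all large $n$. Letting $n\to\infty$ in \eqref{eq:low}, we obtain
\[d(H)-1\ \ge\ d_p(H)-1\ \ge\ \alpha\,[\Gamma:H].\]
So $\RG_p(\Gamma)$ and $\RG(\Gamma)$ are at least $\alpha$. This proves the theorem. \qed

\begin{remark}
The largest residually finite quotient of $\Gamma$ also has $\RG_p=\RG=\alpha$. Indeed, if $H$ has finite index in $\Gamma$, then so does $\Phi(H)$. Passing to that quotient therefore preserves $[\Gamma:H]$ and $d_p(H)$ and does not increase $d(H)$, so both bounds in Step~3 persist. Likewise, if $H$ is normal of $p$-power index, then so is $\Phi(H)$. Hence the largest residually-$p$ quotient of $\Gamma$ has $\RG_p=\alpha$, which gives residually-$p$ examples as in \cite{Pap}.
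\end{remark}

\end{document}
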